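# A conversion theorem for computably enumerable vector spaces: a proof of Ash's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every automorphism of the lattice of computably enumerable subspaces modulo finite dimension is induced by a computable semilinear map with finite-dimensional kernel and cokernel. This establishes Ash's conjecture over every computable field. We deduce a description of the automorphism group and of all orbits.

## 1. Introduction

Let $F$ be a computable field, and let $V_F$ (usually written $V_\infty$) be the space of finitely supported sequences over $F$, with basis $e_0,e_1,\dots$. Its computably enumerable (c.e.) subspaces form the lattice $\mathcal L(V_F)$ of Metakides and Nerode [MN]. Write $A\subseteq^*B$ if $A\subseteq B+E$ for some finite-dimensional $E$, and $A=^*B$ if $A\subseteq^*B\subseteq^*A$. The quotient $\mathcal L^*(V_F)=\mathcal L(V_F)/{=^*}$ is the linear analogue of the lattice $\mathcal E^*$ of c.e. sets modulo finite sets.

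For a field isomorphism $\sigma$, an additive map $f$ is *$\sigma$-semilinear* if $f(av)=\sigma(a)f(v)$. It is *Fredholm* if its kernel and cokernel are finite-dimensional. Its *index* is then $\dim\ker f-\dim\operatorname{coker}f$. A computable semilinear Fredholm map $f$ induces an isomorphism $f_*$ of the quotient lattices.

**Ash's conjecture** (see [DHMM]) asserts that every automorphism of $\mathcal L^*(V_F)$ has this form.

### Previous results

- Guichard [G] proved that every automorphism of $\mathcal L(V_F)$ is induced by a computable semilinear bijection. His proof uses one-dimensional subspaces, which vanish in the quotient.
- Dimitrov [D] extended certain partial automorphisms of $\mathcal L^*(V_F)$ to automorphisms. He recorded in 2009 that even the number of automorphisms had been an open question for almost thirty years.
- Dimitrov, Harizanov, Miller and Mourad [DHMM] proved rigidity results for cohesive powers of $\mathbb Q$. They applied these to automorphisms of certain principal filters arising in connection with the conjecture.
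- Downey and Remmel [DR, Question 5.8] asked for meaningful orbits in $\mathcal L^*(V_F)$. Dimitrov and Harizanov [DH] determined, over $\mathbb Q$, when two quasimaximal spaces with extendable bases lie in the same orbit.

To my knowledge, the conjecture, the number of automorphisms and the general orbit problem have all remained open.

### New results

**Theorem A.** *Let $F,K$ be computable fields and let $\Phi:\mathcal L^*(V_F)\to\mathcal L^*(V_K)$ be any lattice isomorphism. There are a computable isomorphism $\sigma:F\to K$ and a computable $\sigma$-semilinear Fredholm map $f$ with $\Phi=f_*$. The isomorphism $\sigma$ is unique. The map $f$ is unique up to a nonzero scalar factor and a finite-rank perturbation.*

Let $R_F$ be the ring of computable linear operators on $V_F$ modulo those of finite rank. Let $\operatorname{Aut}_c(F)$ be the group of computable automorphisms of $F$. The *dependence degree* of a subspace $A$ is the Turing degree of the set $D(A)$ of finite tuples that are linearly dependent modulo $A$.

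**Corollary B.**

1. *$\operatorname{Aut}\mathcal L^*(V_F)\cong(R_F^\times/F^\times)\rtimes\operatorname{Aut}_c(F)$. This group is countably infinite.*
2. *The index is a homomorphism from this group onto $\mathbb Z$. Its kernel consists exactly of the automorphisms induced by automorphisms of $\mathcal L(V_F)$.*
3. *The classes of c.e. subspaces $A,B$ lie in the same orbit if and only if $gA=^*B$ for some computable semilinear bijection $g$.*
4. *The orbit relation, as a set of pairs of indices, is $\Sigma^0_3$-complete. All spaces in one orbit have the same dependence degree.*

In contrast, the orbit relation for c.e. sets is $\Sigma^1_1$-complete [CDH]. Section 6 gives relativized and noneffective versions of Theorem A.

### The method

The plan resembles that of the Conversion Theorem of Cholak and Harrington [CH]. They restrict an arbitrary automorphism of the c.e. sets to the splits of a set. They replace the image of an effective listing of splits by another effective listing, working modulo an ideal. They then extend to a map of controlled complexity, and use splits ("supports") to control the remaining sets.

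Our proof has analogous steps, although we use no theorem of [CH]. Our splits are graphs of computable operators, and they generate the whole lattice (Section 3). Our effective listing is the decomposition $H[x]=\bigoplus_nHx^n$ of a space into infinitely many copies of another. The central step, Lemma 8, shows that after finite-dimensional corrections its image is again such a decomposition. A vector $v\in H$ is invisible modulo finite dimension, but the split $vF[x]$ is visible. This lets us recover a map on vectors.

We also use von Neumann's coordinatization by frames [vN], algebraic versions of the Wold decomposition and of the symbol of a Toeplitz operator, and Guichard's idea of coding a sequence by finitely many objects (see also [DHM]).

## 2. Preliminaries

A *space* is a computable vector space computably isomorphic to $V_F$ or $V_K$. A *map* is computable and linear unless stated otherwise. For a computable semilinear map, the field isomorphism is also required to be computable.

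Linear dependence in a space is decidable. Maps may be defined on any computable sequence that forms a basis. The c.e. subspaces are exactly the images of maps, and the infinite-dimensional ones are images of injective maps. A *shift* is an operator $b_n\mapsto b_{n+1}$, where $(b_n)_{n\ge0}$ is a computable sequence forming a basis.

Write $f\equiv g$ if $f-g$ has finite rank. For semilinear maps this presupposes the same field isomorphism. We use the following standard facts:

- The relation $=^*$ is a congruence on the modular lattice of all subspaces.
- If $f\equiv g$, then $fW=^*gW$ for all $W$.
- The Fredholm property and the index are invariant under $\equiv$, and the index is additive under composition.

**Lemma 1.**

(a) *For maps with a common target, $\operatorname{im}f\subseteq^*\sum_{r=1}^n\operatorname{im}g_r$ if and only if $f\equiv\sum_r g_rh_r$ for some maps $h_r$.*

(b) *A computable semilinear map $f$ is Fredholm if and only if it has a computable semilinear quasi-inverse $\bar f$, meaning $f\bar f\equiv1$ and $\bar ff\equiv1$.*

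(c) *If such an $f$ has index $0$, then $f\equiv g$ for a computable semilinear bijection $g$.*

*Proof.* (a) Suppose $\operatorname{im}f\subseteq\sum\operatorname{im}g_r+E$ with $E$ finite-dimensional. For each basis vector $b$, search for vectors $u_r$ with $fb-\sum g_ru_r\in E$, and put $h_rb=u_r$. The converse is immediate.

(b) Let $f$ be $\sigma$-semilinear and Fredholm, and let $E$ be a complement of $\operatorname{im}f$. For each basis vector $b$ of the target, search for a vector $\bar fb$ with $b-f\bar fb\in E$. Extend $\sigma^{-1}$-semilinearly. Then $f\bar f\equiv1$, so $f(\bar ff-1)\equiv0$. Since $\ker f$ is finite-dimensional, $\bar ff\equiv1$. The converse is immediate.

(c) Add to $f$ a computable projection onto $\ker f$ followed by a $\sigma$-semilinear bijection $\ker f\to E$. ∎

A shift has index $-1$, so every space has Fredholm operators of every index.

**Lemma 2.** *Let $h$ be a computable $\sigma$-semilinear operator on a space $A$, with $hW\subseteq^*W$ for every c.e. subspace $W$. Then either $h$ has finite rank, or $\sigma=\mathrm{id}$ and $h\equiv a\cdot1$ for a nonzero scalar $a$. Consequently the center of $R_F$ is $F$.*

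*Proof.* Suppose that for every finite-dimensional $E$ there is $v$ with $v,hv$ independent modulo $E$. By searching, we obtain a computable sequence $(v_n)$ with $v_0,hv_0,v_1,hv_1,\dots$ independent. Then $W=\operatorname{span}\{v_n\}$ contradicts the hypothesis.

So there is a finite-dimensional $E$ modulo which $v,hv$ are always dependent. Write $A=A_0\oplus E$, with projection $\pi$ onto $A_0$. For nonzero $v\in A_0$ we have $\pi hv=a_vv$ for a scalar $a_v$. If $v,w$ are independent, additivity gives $a_v=a_{v+w}=a_w$. Hence $a_v$ is a constant $a$. If $a=0$, then $h$ has finite rank. Otherwise $abv=\pi h(bv)=\sigma(b)av$ for all scalars $b$, so $\sigma=\mathrm{id}$ and $h\equiv a\cdot1$.

Finally, if $h$ is central in $R_F$, then $h(\operatorname{im}g)=^*\operatorname{im}(gh)\subseteq\operatorname{im}g$ for every operator $g$. So the first assertion applies to $h$. ∎

## 3. Reduction to splits

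Put $H=V_F$ and $H'=V_K$. Since $H\cong H^3$ computably, we may regard $\Phi$ as an isomorphism $\mathcal L^*(H^3)\to\mathcal L^*(H'^3)$. We use the same notation for a subspace and its class.

Let $\iota_1,\iota_2,\iota_3$ be the coordinate inclusions and let $H_i=\iota_iH$. For $i\ne j$ and an operator $T$ on $H$, put
$$\Gamma_{ij}(T)=\{\iota_iv-\iota_jTv:v\in H\}.$$
Define $H_i'$ and $\Gamma'_{ij}$ in the same way. Note that $\Gamma_{ij}(1)=\Gamma_{ji}(1)$. Direct calculation gives, for distinct $i,j,k$,
$$\Gamma_{ik}(ST)=\big(\Gamma_{ij}(T)+\Gamma_{jk}(S)\big)\cap(H_i+H_k),\tag{1}$$
$$\Gamma_{13}(S+T)=\Big(\big[(\Gamma_{13}(S)+H_2)\cap(\Gamma_{12}(1)+H_3)\big]+\Gamma_{23}(T)\Big)\cap(H_1+H_3).\tag{2}$$
In (2), the subspace in square brackets is $\{(v,-v,-Sv):v\in H\}$.

**Lemma 3.** *The assignment $T\mapsto\Gamma_{ij}(T)$ is a bijection from $R_F$ onto the set of complements of $H_j$ in the interval $[0,H_i+H_j]$ of $\mathcal L^*(H^3)$.*

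*Proof.* Each $\Gamma_{ij}(T)$ is such a complement. We have
$$\Gamma_{ij}(S)+\Gamma_{ij}(T)=\Gamma_{ij}(S)\oplus\iota_j\operatorname{im}(S-T),$$
so $\Gamma_{ij}(S)=^*\Gamma_{ij}(T)$ if and only if $S\equiv T$.

Let $W$ be a complement. Choose a finite-dimensional $E$ with $H_i\subseteq W+H_j+E$. For each $n$, search for a vector $Te_n$ with $\iota_ie_n-\iota_jTe_n\in W+E$. Then $\Gamma_{ij}(T)\subseteq^*W$. Comparable complements in a modular lattice are equal, so $\Gamma_{ij}(T)=^*W$. ∎

**Lemma 4.** *After composing $\Phi$ with the automorphism induced by a linear Fredholm operator on $H'^3$, there is a ring isomorphism $\theta:R_F\to R_K$ such that*
$$\Phi(H_i)=H_i',\qquad\Phi(\Gamma_{ij}(T))=\Gamma'_{ij}(\theta T).$$

*Proof.* Choose injective maps $\alpha_i:H'\to H'^3$ whose images represent $\Phi(H_i)$. These three classes are independent and their join is the top element. So $\alpha(v_1,v_2,v_3)=\sum\alpha_iv_i$ is Fredholm. Replace $\Phi$ by $\alpha_*^{-1}\Phi$. Now $\Phi(H_i)=H'_i$, and Lemma 3 gives bijections $\theta_{ij}:R_F\to R_K$ with $\Phi(\Gamma_{ij}(T))=\Gamma'_{ij}(\theta_{ij}T)$.

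For $j=2,3$, let $u_j$ represent $\theta_{1j}(1)$. Since $\Gamma_{1j}(1)$ is also a complement of $H_1$ in $H_1+H_j$, the class $\Gamma'_{1j}(u_j)$ is a complement of $H_1'$ in $H_1'+H_j'$. This says that $u_j$ is Fredholm. Compose $\Phi$ with $(1\oplus u_2\oplus u_3)_*^{-1}$ and redefine the $\theta_{ij}$ accordingly. We now have $\theta_{12}(1)=\theta_{13}(1)=1$.

Equation (1) gives
$$\theta_{ik}(ST)=\theta_{jk}(S)\,\theta_{ij}(T).$$
Together with $\Gamma_{ij}(1)=\Gamma_{ji}(1)$, this shows that $\theta_{ij}(1)=1$ for all $i\ne j$. Taking $S=1$ or $T=1$ then gives $\theta_{ik}=\theta_{ij}$ and $\theta_{ik}=\theta_{jk}$. So all six bijections equal one multiplicative bijection $\theta$. It is additive by (2). ∎

The next lemma plays the role of the supports in [CH]. Its first step is a variant of the Ash–Downey splitting of a c.e. subspace into two decidable ones [AD].

**Lemma 5.** *The classes $H_i$ and $\Gamma_{ij}(T)$ generate the lattice $\mathcal L^*(H^3)$.*

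*Proof.* The zero class is $H_1\cap H_2$. Let $W$ be infinite-dimensional and spanned by a computable sequence $(w_n)$. Some coordinate projection of $W$ is infinite-dimensional. By symmetry, assume it is the first, $\pi_1W$.

Search successively for $u_n\in W$ such that $\pi_1u_n$ lies outside the span of
$$\pi_1w_0,\dots,\pi_1w_n,\ \pi_1u_0,\dots,\pi_1u_{n-1}.$$
Each of the sequences $(\pi_1u_n)$ and $(\pi_1(w_n-u_n))$ is independent, and $W=\operatorname{span}\{u_n\}+\operatorname{span}\{w_n-u_n\}$. It therefore suffices to generate the subspaces
$$Y=\{(T_1v,T_2v,T_3v):v\in H\}\quad\text{with $T_1$ injective.}$$
The subspace $Y_2=\{(T_1v,T_2v,w):v,w\in H\}$ equals
$$\big[(\Gamma_{31}(-T_1)+H_2)\cap(\Gamma_{32}(-T_2)+H_1)\big]+H_3.$$
Symmetrically, $Y_3=\{(T_1v,w,T_3v):v,w\in H\}$ is generated. Since $T_1$ is injective, $Y=Y_2\cap Y_3$. ∎

## 4. Converting a ring isomorphism into a computable map

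**Theorem 6.** *For every ring isomorphism $\theta:R_F\to R_K$ there are a computable isomorphism $\sigma:F\to K$ and a computable $\sigma$-semilinear Fredholm map $U:H\to H'$ such that $UT\equiv\theta(T)U$ for every computable operator $T$ on $H$.*

By Lemma 2, $\theta$ restricts to an isomorphism $\sigma:F\to K$ of the centers. We do not yet know that $\sigma$ is computable.

### 4.1. Set-up

We use three $F$-spaces:
$$H,\qquad P=F[x],\qquad M=H[x]=\bigoplus_{n\ge0}Hx^n.$$
Multiplication by $x$ is denoted by $x$. Define

- $\varepsilon:H\to M$, the inclusion of the constants;
- $j_v:P\to M$, $j_v(p)=vp$, for $v\in H$;
- $\widetilde T:M\to M$, $\widetilde T(vx^n)=(Tv)x^n$, for an operator $T$ on $H$.

These satisfy
$$j_vx=xj_v,\qquad\widetilde Tx=x\widetilde T,\qquad\widetilde T\varepsilon=\varepsilon T,\qquad\widetilde Tj_v=j_{Tv}.\tag{3}$$

Fix computable isomorphisms of $P$ and $M$ with $H$, and let $P',M'$ be copies of $H'$. For $A,B\in\{H,P,M\}$, the isomorphism $\theta$ now gives a bijection from maps $A\to B$ modulo $\equiv$ to maps $A'\to B'$ modulo $\equiv$. These bijections preserve sums, composites and identities, and they are $\sigma$-semilinear. We also write $\theta(f)$ for a representative of its class. Lemma 1(a) yields the transfer principle
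$$\operatorname{im}f\subseteq^*\sum_{r=1}^n\operatorname{im}g_r\iff\operatorname{im}\theta(f)\subseteq^*\sum_{r=1}^n\operatorname{im}\theta(g_r).\tag{4}$$

We may *change coordinates* on any one of $H',P',M'$. Given a linear Fredholm map $u:A'\to A''$, replace $A'$ by $A''$. Compose $\theta(f)$ with $u$ on the left when $f$ has target $A$, and with $\bar u$ on the right when $f$ has source $A$. All the properties above persist. It suffices to prove Theorem 6 after finitely many such changes, because a change on $H'$ is undone by replacing $U$ with $\bar uU$.

### 4.2. Shifts go to shifts

**Lemma 7.** *If $S$ is a shift on $A\in\{H,P\}$, then $\theta(S)$ has a representative that is a shift on $A'$.*

*Proof.* Identify $(A,S)$ with $(F[x],x)$. Suppose $SW\subseteq^*W$, say $SW\subseteq W+F[x]_{\le d}$. If $W$ contains a polynomial of degree $n\ge d$, then it contains one of degree $n+1$. So $W$ has finite dimension or finite codimension.

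Let $t$ represent $\theta(S)$. Every c.e. subspace of $A'$ is the image of an operator, so (4) gives:

> $(*)$ Every $t$-invariant c.e. subspace of $A'$ has finite dimension or finite codimension.

Suppose $v,tv,t^2v,\dots$ are independent for some $v$. By $(*)$ their span has finite codimension. Put finitely many vectors in front of this sequence to obtain a basis. The shift along that basis agrees with $t$ on a subspace of finite codimension, as required.

It remains to exclude the case that there is no such $v$. In that case $A'$ is a torsion module under $t$. Thus $A'=\bigoplus_qA'_q$, where $q$ ranges over monic irreducible polynomials and $A'_q=\bigcup_n\ker q(t)^n$.

*Case 1: infinitely many $A'_q$ are nonzero.* Search successively for vectors $v_n\ne0$ and nonzero polynomials $p_n$ such that $p_n(t)v_n=0$ and $p_n$ is coprime to $p_0,\dots,p_{n-1}$. Each search succeeds, and coprimality is decidable by Euclid's algorithm. The sum of the subspaces $K[t]v_n$ is direct. So $\sum_nK[t]v_{2n}$ contradicts $(*)$.

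*Case 2: only finitely many are nonzero.* Some $A'_q$ is then infinite-dimensional. It is c.e. and invariant, so $A'=A'_q\oplus E$ with $E$ finite-dimensional. The two projections are computable by search.

Choose a prime $\ell>\deg q$ different from the characteristic. Solving successively for coefficients gives a computable power series $\rho\in K[[z]]$ with $\rho(0)=1$ and $\rho^\ell=1+z$. Define $r$ to be $\rho(q(t))$ on $A'_q$ and the identity on $E$. Since $q(t)$ is locally nilpotent on $A'_q$, this is a computable operator, and $r^\ell\equiv1+q(t)$.

Let $r_0$ represent $\theta^{-1}(r)$. Then $r_0^\ell\equiv p(S)$, where $p\in F[x]$ is obtained by applying $\sigma^{-1}$ to the coefficients of $1+q$. The operator $p(S)$ is Fredholm of index $-\deg q$. Hence $r_0$ is Fredholm and $\ell\cdot\operatorname{ind}r_0=-\deg q$. This is impossible because $0<\deg q<\ell$. ∎

Changing coordinates on $P'$, we assume from now on that $P'=K[x]$ and $\theta(x)\equiv x$ on $P'$.

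### 4.3. Straightening the listing of splits

**Lemma 8.** *After changes of coordinates on $H'$ and $M'$, we have $M'=H'[x]$, $\theta(x)\equiv x$ on $M'$, and $\theta(\varepsilon)\equiv\varepsilon'$, where $\varepsilon'$ is the inclusion of the constants.*

*Proof.* Let $\eta:H'\to M'$ represent $\theta(\varepsilon)$, and let $X:M'\to M'$ represent $\theta(x)$.

The map $(\varepsilon,x):H\oplus M\to M$, $(h,m)\mapsto\varepsilon h+xm$, is bijective. Applying $\theta$ to the two components of its inverse gives a quasi-inverse of
$$(\eta,X):H'\oplus M'\to M'.$$
So this map is Fredholm. A change of coordinates on $H'$ composes $\eta$ with a Fredholm operator of any index we choose. We can therefore arrange that $(\eta,X)$ has index $0$. By Lemma 1(c), we can then choose the representatives so that it is bijective. Thus $\eta$ and $X$ are injective and
$$M'=\eta H'\oplus XM'.\tag{5}$$

Define a map $w:H'[x]\to M'$ by
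$$w\Big(\sum h_nx^n\Big)=\sum X^n\eta h_n.$$
Repeated use of (5) shows that $w$ is injective. Also $wx=Xw$ and $w\varepsilon'=\eta$. It suffices to show that the c.e. subspace $N=\operatorname{im}w$ has finite codimension, since then $\bar w$ is the required change of coordinates.

Choose an operator $g$ on $M$ with $\operatorname{im}\theta(g)=^*N$, and put $N_0=\operatorname{im}g$. We have $\eta H'\subseteq N$ and $XN\subseteq N$. By (4), $\varepsilon H\subseteq^*N_0$ and $xN_0\subseteq^*N_0$. Hence there is a finite-dimensional $E\subseteq H$ with
$$\varepsilon H+xN_0\subseteq N_0+E[x].$$
The subspace $N_0+E[x]$ is therefore $x$-invariant and contains the constants, so it equals $M$.

Let $v_1,\dots,v_n$ span $E$, so that $E[x]=\sum_r\operatorname{im}j_{v_r}$. Let $J_r:K[x]\to M'$ represent $\theta(j_{v_r})$. By (4),
$$M'=^*N+\sum_{r=1}^n\operatorname{im}J_r.$$
By (3), $J_rx-XJ_r$ has finite rank. By induction on $m$, each $J_r(x^m)$ lies in the $X$-invariant subspace generated by $J_r(1)$ and $\operatorname{im}(J_rx-XJ_r)$.

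It follows that $M'/N$ is a finitely generated $K[x]$-module, with $x$ acting as $X$. By (5), $x$ acts surjectively on it. By the structure theorem for finitely generated $K[x]$-modules, it has no nonzero free summand and is therefore finite-dimensional. ∎

We fix these coordinates for the rest of the section.

### 4.4. Symbols

For a linear map $G$ between polynomial spaces, put $\partial G=Gx-xG$. Then
$$\partial(G_1G_2)=(\partial G_1)G_2+G_1(\partial G_2).\tag{6}$$
The next lemma is pure linear algebra and holds over any field.

**Lemma 9.** *Let $A,B$ be vector spaces over $K$, of any dimension.*

(a) *If $G:B[x]\to A[x]$ satisfies $\partial G\equiv0$ and $G(B)$ is finite-dimensional, then $\operatorname{im}G\subseteq E[x]$ for some finite-dimensional $E\subseteq A$.*

(b) *Let $J:K[x]\to A[x]$ satisfy $\partial J\equiv0$, and let $d\ge0$ bound the degrees in $\operatorname{im}\partial J$. For each $k\in\mathbb Z$, the coefficient of $x^{m+k}$ in $J(x^m)$ is the same for all $m\ge0$ with $m+k\ge d$. Call it $c_k(J)\in A$. Then $c_k(J)$ is linear in $J$ and vanishes when $J$ has finite rank.*

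(c) *For $J$ as in (b), if every $c_k(J)$ lies in a subspace $E$, then $\operatorname{im}J\subseteq^*E[x]$.*

*Proof.* (a) Choose $E$ with $G(B)+\operatorname{im}\partial G\subseteq E[x]$. Use induction on $n$ and the identity $G(bx^{n+1})=xG(bx^n)+(\partial G)(bx^n)$.

(b) Write $J(x^m)=\sum_nJ_{n,m}x^n$. The coefficient of $x^{n+1}$ in $(\partial J)(x^m)$ is $J_{n+1,m+1}-J_{n,m}$, and this is zero for $n\ge d$. Linearity is clear. If $J$ has finite rank, the degrees in its image are bounded, so $c_k(J)=0$.

(c) By (a), with $B=K$, we have $\operatorname{im}J\subseteq E_1[x]$ for a finite-dimensional $E_1$. For $n\ge d$ we have $J_{n,m}=c_{n-m}(J)\in E$. So $\operatorname{im}J\subseteq E[x]+\sum_{n<d}E_1x^n$. ∎

### 4.5. Proof of Theorem 6

For $v\in H$, the map $\theta(j_v):K[x]\to H'[x]$ satisfies $\partial\theta(j_v)\equiv0$, by (3). Define
$$U_kv=c_k(\theta(j_v))\qquad(k\in\mathbb Z).$$
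By Lemma 9(b), this does not depend on the representative. Each $U_k:H\to H'$ is $\sigma$-semilinear, though not yet known to be computable.

**Step 1: intertwining.** *Let $T$ be an operator on $H$ and let $T'$ represent $\theta(T)$. There is a finite-dimensional $E\subseteq H'$ such that*
$$U_kTv-T'U_kv\in E\qquad\text{for all }k\text{ and }v.\tag{7}$$

Put $G=\theta(\widetilde T)-\widetilde{T'}$, where $\widetilde{T'}$ acts coefficientwise on $H'[x]$. By (3) and Lemma 8, $\partial G\equiv0$ and $G\varepsilon'\equiv0$. Lemma 9(a) gives a finite-dimensional $E$ with $\operatorname{im}G\subseteq E[x]$. By (3),
$$\theta(j_{Tv})\equiv\widetilde{T'}\theta(j_v)+G\theta(j_v).$$
Apply $c_k$. The first term on the right gives $T'U_kv$, and the second gives an element of $E$. This proves (7).

**Step 2: nondegeneracy.** *No finite-dimensional subspace of $H'$ contains all the vectors $U_kv$.*

Suppose that $E$ does. By Lemma 9(c), $\operatorname{im}\theta(j_v)\subseteq^*E[x]$ for every $v$. Choose $h\in H'\setminus E$ and define $j'_h:K[x]\to H'[x]$ by $p\mapsto hp$.

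Let $J:P\to M$ represent $\theta^{-1}(j'_h)$. Then $\partial J\equiv0$. By Lemma 9(a) over $F$, there are $v_1,\dots,v_n$ with $\operatorname{im}J\subseteq\sum_r\operatorname{im}j_{v_r}$. By (4),
$$hK[x]\subseteq^*\sum_r\operatorname{im}\theta(j_{v_r})\subseteq^*E[x].$$
But $hK[x]$ is infinite-dimensional and meets $E[x]$ in $0$, a contradiction.

**Step 3: some $U_k$ is Fredholm.** Let $S$ be the shift $e_n\mapsto e_{n+1}$ on $H$. By Lemma 7, $\theta(S)$ is represented by a shift $S'$ along a basis $(b_n)$ of $H'$. Define the degree of a nonzero vector of $H'$ as the largest $n$ such that $b_n$ occurs in it.

Take $E$ as in (7) for $S$ and $S'$, and choose $d$ with $E\subseteq\operatorname{span}\{b_0,\dots,b_d\}$. By Step 2, some $U_kv$ has degree $D>d$. Fix this $k$ and $v$, and put $U=U_k$.

By (7) and induction, $US^nv$ has degree $D+n$. So $U$ is injective on $Z=\operatorname{span}\{S^nv:n\ge0\}$, and $UZ$ has finite codimension in $H'$. Since $v\ne0$, the subspace $Z$ has finite codimension in $H$. Hence $U$ is Fredholm.

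**Step 4: $U$ and $\sigma$ are computable.** Let $(v_n)$ be a computable enumeration of all vectors of $H$, and define an operator $T$ by $Te_n=v_n$. By (3),
$$j_{v_n}=\widetilde T\,\widetilde S^{\,n}j_{e_0}.$$
Fix computable representatives $B,C,J$ of $\theta(\widetilde T),\theta(\widetilde S),\theta(j_{e_0})$, respectively. Fix also finite spanning sets for the images of $\partial B,\partial C,\partial J$. This is a finite amount of information.

The map $J_n=BC^nJ$ represents $\theta(j_{v_n})$ and is computable uniformly in $n$. By (6),
$$\operatorname{im}\partial J_n\subseteq\operatorname{im}\partial B+\sum_{r<n}BC^r(\operatorname{im}\partial C)+BC^n(\operatorname{im}\partial J).$$
From $n$ we can compute a finite spanning set for the right side, and hence a bound $d_n\ge0$ on its degrees. Put $m=d_n+|k|$. By Lemma 9(b), $Uv_n$ is the coefficient of $x^{m+k}$ in $J_n(x^m)$. Thus $U$ is computable.

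Finally, fix $v$ with $Uv\ne0$. The equation $U(av)=\sigma(a)Uv$ computes $\sigma(a)$ from $a$. Steps 1, 3 and 4 together prove Theorem 6. ∎

## 5. Proofs of the main results

**Proof of Theorem A.** Normalize $\Phi$ as in Lemma 4, and apply Theorem 6 to the resulting $\theta$. Put $f=U\oplus U\oplus U$. Then $f(H_i)=^*H'_i$. Also
$$f\circ(\iota_i-\iota_jT)\equiv(\iota_i-\iota_j\theta(T))\circ U.$$
Since $U$ is Fredholm, taking images gives $f(\Gamma_{ij}(T))=^*\Gamma'_{ij}(\theta T)$. So $f_*$ and $\Phi$ agree on the generators in Lemma 5, and hence everywhere. Undoing the normalization composes $f$ with a computable linear Fredholm map. This proves existence.

If $f_*=g_*$, then $g\bar f$ is a semilinear Fredholm operator fixing every class. By Lemma 2, it is linear and equivalent to a nonzero scalar $a$. So $f$ and $g$ have the same field isomorphism, and $g\equiv af$. ∎

**Proof of Corollary B.**

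(1) The computable semilinear Fredholm operators modulo $\equiv$ form the group $R_F^\times\rtimes\operatorname{Aut}_c(F)$, where field automorphisms act on $V_F$ coordinatewise. By Theorem A, this group maps onto $\operatorname{Aut}\mathcal L^*(V_F)$ with kernel $F^\times$. There are only countably many computable maps, and the quotient is infinite by (2).

(2) Uniqueness in Theorem A makes the index well defined on automorphisms. Shifts show that it is onto. By Lemma 1(c), an automorphism of index $0$ is induced by a computable semilinear bijection, and hence by an automorphism of $\mathcal L(V_F)$. The converse follows from Guichard's theorem, quoted in Section 1.

(3) Only the forward direction needs proof, and we may assume $A$ is infinite-dimensional. By Theorem A, $fA=^*B$ for a computable semilinear Fredholm map $f$.

Choose a computable sequence $a_n\in A$ of strictly increasing degrees with respect to $(e_m)$. The set of these degrees is computable. Let $C$ be the span of the $e_m$ with $m$ outside this set, so that $V_F=\operatorname{span}\{a_n\}\oplus C$. Let $z$ send $a_n$ to $a_{n+1}$ and fix $C$ pointwise. Then $z$ has index $-1$. Since $A=\operatorname{span}\{a_n\}\oplus(A\cap C)$, we have $zA=^*A$.

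Precompose $f$ with a power of $z$ or of $\bar z$ to make its index $0$, and apply Lemma 1(c). The resulting bijection $g$ satisfies $gA=^*B$.

(4) By (3), $A$ and $B$ lie in one orbit exactly when there are indices for $g,\sigma$ and a finite set spanning a subspace $E$ such that $\sigma$ is a field automorphism, $g$ is a $\sigma$-semilinear bijection, and $gA+E=B+E$. These conditions, including totality, are $\Pi^0_2$. So the relation is $\Sigma^0_3$.

For hardness, $\operatorname{span}\{e_n:n\in W_e\}$ lies in the orbit of $V_F$ exactly when the c.e. set $W_e$ is cofinite. Cofiniteness is $\Sigma^0_3$-complete.

Computable semilinear bijections clearly preserve dependence degree. It remains to check that $=^*$ does. It suffices to treat $B=A\oplus\operatorname{span}(\bar u)$ with $\bar u$ a finite independent tuple. A tuple $\bar v$ is independent modulo $B$ exactly when $\bar v\bar u$ is independent modulo $A$. So $D(B)\le_TD(A)$. Conversely, $D(B)$ computes a basis of a complement of $B$. Together with $\bar u$, this gives a basis of $V_F/A$. Since $A$ is c.e., coordinates in that basis can be found by search. So $D(A)\le_TD(B)$. ∎

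## 6. Other oracles, and no computability

Let $\mathcal L^*_{\mathbf a}(V_F)$ be the lattice of $\mathbf a$-c.e. subspaces modulo finite dimension.

**Theorem C.** *Let $F,K$ be computable fields and $\mathbf a,\mathbf b$ Turing degrees. If $\Phi:\mathcal L^*_{\mathbf a}(V_F)\to\mathcal L^*_{\mathbf b}(V_K)$ is an isomorphism, then $\mathbf a=\mathbf b$ and $\Phi$ is induced by an $\mathbf a$-computable semilinear Fredholm map.*

*Proof.* Every search in Sections 2–4 that is used to construct $U$ takes place on just one side of the isomorphism. So the construction applies with $\mathbf a$-computable maps between $F$-spaces and $\mathbf b$-computable maps between $K$-spaces.

In Step 4, the enumeration $(v_n)$ is computable and $B,C,J$ are $\mathbf b$-computable. So $U$ and $\sigma$ are $\mathbf b$-computable, as are all the coordinate changes. We obtain a $\mathbf b$-computable semilinear Fredholm map $f$. It induces an isomorphism of the lattices of all subspaces modulo $=^*$, and this extends $\Phi$ by Lemma 5, as before.

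Take $X\in\mathbf a$ and put $W=\operatorname{span}\{e_n:n\in X\oplus\overline X\}$. Let $W'$ be a $\mathbf b$-c.e. representative of $\Phi(W)$. Then $W=^*\bar fW'$, so $W+\operatorname{span}\{e_0,\dots,e_d\}$ is $\mathbf b$-c.e. for some $d$. Hence $X\oplus\overline X$ is $\mathbf b$-c.e., and $\mathbf a\le\mathbf b$. By symmetry, $\mathbf a=\mathbf b$. ∎

**Theorem D.** *Let $V,V'$ have countably infinite dimension over arbitrary fields. Every isomorphism between their lattices of all subspaces modulo finite dimension is induced by a semilinear Fredholm map. Every isomorphism between their endomorphism rings modulo finite rank is conjugation by such a map. In particular, every algebra automorphism of $\operatorname{End}(V)/\{\text{finite rank}\}$ is inner.*

*Proof.* In the proofs of Theorem 6 and Theorem A, allow all linear maps and all subspaces, and replace searches by choices. Every subspace has a countable spanning sequence, as Lemma 5 requires. Countability of the field is used only in Step 4, which is now omitted. For an algebra automorphism we have $\sigma=\mathrm{id}$, so $U$ is linear and represents a unit of the quotient. ∎

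Theorem D is a theorem of ZFC. For the Calkin algebra of a separable Hilbert space, the corresponding statement about inner automorphisms is independent of ZFC [PW, F].
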